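\documentclass[letterpaper,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Ground states of $\ell$-Proca stars at every central redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$\ell$-Proca stars are static, spherically symmetric solutions of the Einstein equations coupled to $2\ell+1$ complex Proca fields, so far known only numerically. We prove that for every $\ell\geq1$ and every central lapse in $(0,1)$ there is a smooth $\ell$-Proca star whose scalar potential has no nodes. Its fields occupy the lowest mode of angular momentum $\ell$ of its own spacetime. For the same parameters we also obtain magnetic $\ell$-Proca stars with any number of nodes. The case $\ell=1$, previously discarded as singular, is included. The nodeless stars are not the ones computed before, whose scalar potential has a node: in the weak-field regime they are strictly lighter than any such star of the same frequency. The proof reduces the Proca equations to a system that obeys a maximum principle for gravitational fields of any strength.
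\end{abstract}

\maketitle

\section{Introduction}

Proca stars~\cite{Brito} are regular, horizonless equilibria of a self-gravitating massive complex vector field. Following the construction of $\ell$-boson stars~\cite{Olabarrieta,lboson}, Lazarte and Alcubierre~\cite{LA} showed that $2\ell+1$ Proca fields of angular momentum number $\ell$ can source a spherical spacetime. They computed these $\ell$-Proca stars numerically for $\ell\leq3$. Their solutions have one node in the scalar potential, and were identified as ground states because a search for lighter solutions of the same frequency found none. The case $\ell=1$ was rejected as irregular at the origin. Both conclusions were retained in~\cite{LSFA}, where the $\ell=2$ stars were evolved and found to be unstable.

Work on a single field suggests a richer picture. Its numerical ground state is a prolate electric dipole~\cite{prolate}, which is regular at the center and tends to a linearly polarized Newtonian star~\cite{limits}. Axisymmetric magnetic multipoles have also been computed~\cite{multipolar}. On the rigorous side, the closest results we know concern scalar fields. Bizo\'n and Wasserman proved the existence of relativistic boson stars with $\ell=0$~\cite{BW}. For $\ell>0$, relativistic solutions near the origin were constructed in~\cite{lboson}, and Newtonian stars by Ch\'avez Nambo and Sarbach~\cite{NS}.

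Here we prove the existence of relativistic $\ell$-Proca stars for all $\ell\geq1$ and all central redshifts, and we correct the two conclusions mentioned above. The main obstacle is that the ansatz of~\cite{LA} contains two coupled polarizations, so Sturm's theory does not apply. We show that the radial electric field and the scalar potential satisfy a closed system whose couplings are positive because of the strong energy condition. This singles out a nodeless branch, which can be continued to arbitrarily strong fields.

The plan is the following. Section~\ref{sec:system} presents the field equations. Section~\ref{sec:stars} derives the reduced system and states the two theorems. Section~\ref{sec:local} treats the origin, Section~\ref{sec:global} contains the global arguments, and Section~\ref{sec:end} concludes. We use signature $(-,+,+,+)$ and units in which $G$, the speed of light and the Proca mass parameter equal one.

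\section{The static Einstein--(multi)Proca system}
\label{sec:system}

Fix $\ell\geq1$ and put $L=\ell(\ell+1)$. The fields $X_m$, $m=-\ell,\dots,\ell$, have strengths $W_m=dX_m$ and action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(\mathcal R-\sum_m\big[(W_m)_{\mu\nu}(\bar W_m)^{\mu\nu}+2(X_m)_\mu(\bar X_m)^\mu\big]\Big).
\end{equation}
We write the metric in terms of the areal radius,
\begin{equation}
ds^2=-\alpha^2dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2M(r)}r,
\end{equation}
and define
\begin{equation}
\sigma=\frac{\alpha}{\sqrt N},\qquad h=\alpha\sqrt N,\qquad dx=\frac{dr}{h},\qquad V=\alpha^2\Big(1+\frac L{r^2}\Big).
\end{equation}
A prime denotes $d/dr$ and a subscript $x$ denotes $h\,d/dr$.

Let $Y=Y^{\ell m}$ be spherical harmonics normalized by $\sum_m|Y^{\ell m}|^2=1$, and let $\star$ be the Hodge operator of the unit sphere. We consider both parities,
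\begin{align}
\text{electric:}\quad X_m&=e^{-i\omega t}\,(-FY\,dt+iwY\,dx+ib\,dY),\label{el}\\
\text{magnetic:}\quad X_m&=e^{-i\omega t}\,u\star dY,\label{mag}
\end{align}
with $\omega>0$ and real radial profiles independent of $m$. The first is the ansatz of~\cite{LA}. Rotations act unitarily on the multiplet, so in both cases the total stress-energy tensor is spherically symmetric. Its momentum density vanishes because the profiles are real.

In the electric case the components of $W_m$ are given by
\begin{equation}\label{defs}
\Pi=\frac{r^2}{\alpha^2}(F_x+\omega w),\qquad D=F+\omega b,\qquad Z=w-b_x .
\end{equation}
The Proca equations $\nabla_\mu W_m^{\mu\nu}=X_m^\nu$ then read~\cite{LA}
\begin{equation}\label{proca}
\Pi_x=LD+r^2F,\qquad Z_x=\omega D-\alpha^2b,\qquad r^2w=\omega\Pi-LZ .
\end{equation}
In the magnetic case they reduce to
\begin{equation}\label{ueq}
-u_{xx}+(V-\omega^2)u=0 .
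\end{equation}

Let $\rho$, $p_r$, $p_T$ be the energy density and the radial and tangential pressures, and set $(\mathcal E,\mathcal P_r,\mathcal P_T)=8\pi r^2\alpha^2(\rho,p_r,p_T)$. For the electric ansatz, with $U=\Pi^2/r^2+Lb^2$,
\begin{equation}\label{Tel}
\mathcal E=\alpha^2U+r^2(F^2+w^2)+L(D^2+Z^2),\quad
\mathcal P_r=\mathcal E-2\alpha^2U,\quad
\mathcal P_T=\frac{\alpha^2\Pi^2}{r^2}+r^2(F^2-w^2).
\end{equation}
For the magnetic ansatz, with $U=Lu^2$,
\begin{equation}\label{Tmag}
\mathcal E=Lu_x^2+(V+\omega^2)U,\qquad \mathcal P_r=\mathcal E-2VU,\qquad \mathcal P_T=\frac{\alpha^2LU}{r^2}.
\end{equation}
In both cases $0\leq\rho+p_r\leq2\rho$ and $0\leq\rho+p_r+2p_T\leq4\rho$.

The independent Einstein equations are
\begin{equation}\label{einstein}
M'=4\pi r^2\rho=\frac{\mathcal E}{2\alpha^2},\qquad \frac{\alpha'}\alpha=\frac{M+4\pi r^3p_r}{r^2N}.
\end{equation}
The angular equation follows from the Bianchi identity and the Proca equations. Therefore, with $q=r^2\sqrt N\alpha'$,
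\begin{equation}\label{mono}
\frac{\sigma'}\sigma=\frac{4\pi r(\rho+p_r)}N\geq0,\qquad q'=4\pi r^2\sigma(\rho+p_r+2p_T)\geq0 .
\end{equation}
For a nontrivial solution with a regular center, $q>0$ and hence $\alpha'>0$ for all $r>0$.

We normalize the time coordinate by $\alpha(0)=1$. Since $N=\alpha^2/\sigma^2$ and $(\alpha^2)'=2\sigma q/r^2$, a single bound $\sigma(R)\leq K$ controls the metric on all of $(0,R]$:
\begin{equation}\label{metric}
1\leq\alpha\leq K,\qquad K^{-2}\leq N\leq1,\qquad K^{-1}\leq h\leq K,\qquad \frac{2q}{r^2}\leq(\alpha^2)'\leq\frac{8K^2M}{r^2}.
\end{equation}

\section{Electric and magnetic $\ell$-Proca stars}
\label{sec:stars}

By an \emph{$\ell$-Proca star} we mean a nontrivial solution of the above system which is smooth on $\mathbb R\times\mathbb R^3$, has $N>0$ and $\omega<\alpha(\infty)<\infty$, and whose matter profiles decay exponentially together with their derivatives. Its central lapse and frequency measured from infinity, and its mass, are
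\begin{equation}
\alpha_0=1/\alpha(\infty),\qquad \hat\omega=\omega/\alpha(\infty),\qquad M_{\rm ADM}=M(\infty).
\end{equation}

To reduce the electric equations, put $\Gamma=r^2w$. Equations~\eqref{defs} and~\eqref{proca} give
\begin{equation}\label{aux}
D_x=\frac{\alpha^2\Pi}{r^2}-\omega Z,\qquad \Gamma_x=L\alpha^2b+\omega r^2F .
\end{equation}
Differentiate $\Pi_x=LD+r^2F$ and $r^2F_x=\alpha^2\Pi-\omega\Gamma$, and use~\eqref{aux}. In terms of $f=-F$ the result is
\begin{equation}\label{coop}
\begin{aligned}
-\Pi_{xx}+(V-\omega^2)\Pi&=2rh\,f,\\
-r^{-2}(r^2f_x)_x+(V-\omega^2)f&=r^{-2}(\alpha^2)_x\,\Pi .
\end{aligned}
\end{equation}
Conversely, given a solution of~\eqref{coop}, define
\begin{equation}\label{recover}
LD=\Pi_x+r^2f,\qquad \omega b=D+f,\qquad \omega w=\frac{\alpha^2\Pi}{r^2}+f_x,\qquad LZ=\omega\Pi-r^2w .
\end{equation}
Then~\eqref{coop} is equivalent to~\eqref{aux}, which yields the two remaining relations $Z=w-b_x$ and $Z_x=\omega D-\alpha^2b$. So~\eqref{coop} is equivalent to the Proca equations. By~\eqref{mono} both coefficients on its right-hand side are positive, that is, the system is \emph{cooperative}. We call an electric star \emph{nodeless} if $\Pi>0$ and $f>0$ for all $r>0$.

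A second form of the equations is suited to estimates. With $y=(\Pi/r,\sqrt L\,b)$ and $v=(rF,-\sqrt L\,Z)$, Eqs.~\eqref{defs} and~\eqref{proca} become
\begin{equation}\label{yv}
y_x=\frac{By}r+\Big(1+\frac L{r^2}\Big)v,\qquad v_x=(\alpha^2-\omega^2)y-\frac{Bv}r,\qquad
B=\begin{pmatrix}-h&\sqrt L\,\omega\\ \sqrt L\,\omega&0\end{pmatrix}.
\end{equation}
Put $T=(1+L/r^2)|v|^2$. In the magnetic case put $y=\sqrt L\,u$, $v=y_x$ and $T=v^2+\alpha^2Ly^2/r^2$. For both parities $U=|y|^2$, and the flux $J=y\cdot v$ satisfies
\begin{equation}\label{flux}
J_x=(\alpha^2-\omega^2)U+T,\qquad J^2\leq UT,\qquad \mathcal E\leq(\alpha^2+2\omega^2)U+2T .
\end{equation}
In the electric case the last bound follows from $(rw,\sqrt LD)=\omega y+\sqrt L\,(v_2,v_1)/r$.

\begin{theorem}\label{thm1}
Let $\ell\geq1$ and $0<\alpha_0<1$.

(a) There is a nodeless electric $\ell$-Proca star with central lapse $\alpha_0$. On the spacetime of any nodeless electric star, every nonzero smooth, exponentially decaying Proca mode of the form~\eqref{el} or~\eqref{mag} has a strictly higher frequency than the star, unless its profiles are a multiple of those of the star.

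(b) For each $n\geq0$ there is a magnetic $\ell$-Proca star with central lapse $\alpha_0$ for which $u$ has exactly $n$ zeros in $r>0$.

(c) In each of these classes, and for each compact interval $I\subset(0,1)$, there is a compact connected set of stars, in the topology of their central data, on which the central lapse takes exactly the values in $I$. Every star satisfies $\alpha_0<\hat\omega<1$ and $2M/r\leq1-\alpha_0^2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<C_0<C_1<\cdots$ be the constants defined in~\eqref{Cj} below, and let $\mathcal M=M_{\rm ADM}/\sqrt{1-\hat\omega^2}$.

(a) As $\alpha_0\to1$, $\mathcal M\to C_{\ell-1}$ for nodeless electric stars and $\mathcal M\to C_\ell$ for magnetic stars with $n=0$.

(b) There are $\alpha_*<1$ and $\epsilon>0$, depending on $\ell$, such that $\mathcal M\geq C_{\ell-1}+\epsilon$ for every $\ell$-Proca star with $\alpha_0>\alpha_*$ that is either magnetic, or electric with a zero of $F$ in $r>0$.

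(c) For any $\alpha_1<1$, each frequency $\hat\omega<1$ close enough to $1$ is attained by a nodeless electric star with $\alpha_0\geq\alpha_1$.
\end{theorem}

Thus, in the weak-field regime, a star with a node in $F$ is never the lightest $\ell$-Proca star of its frequency.

\section{Solutions near the origin}
\label{sec:local}

To treat strong and weak fields together we introduce a scale $\delta>0$ and write
\begin{equation}\label{scale}
\begin{gathered}
\xi=\delta r,\qquad \alpha^2=1+\delta^2\nu,\qquad \omega^2=1+\delta^2\lambda,\qquad M=\delta\tilde M=\delta\xi^3\eta,\\
\Pi=\xi^{\ell+1}P,\qquad f=\delta^3\tilde f=\delta^3\xi^\ell Q,\qquad u=\delta\xi^{\ell+1}P .
\end{gathered}
\end{equation}
On scaled quantities a prime means $d/d\xi$, and $\partial=h\,d/d\xi$. Equation~\eqref{recover} becomes
\begin{equation}\label{recover2}
\begin{aligned}
LD&=\delta(\partial\Pi+\xi^2\tilde f), & \omega b&=D+\delta^3\tilde f,\\
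\omega w&=\delta^2(\alpha^2\Pi/\xi^2+\delta^2\partial\tilde f),\qquad & \omega LZ&=\delta^2\big[(\lambda-\nu)\Pi-\xi^2\partial\tilde f\big].
\end{aligned}
\end{equation}
Hence the following quantities extend analytically to $\delta=0$:
\begin{equation}
(\tilde y,\tilde q)=\delta^{-1}(y,q),\quad(\tilde v,\tilde U)=\delta^{-2}(v,U),\quad\tilde J=\delta^{-3}J,\quad(\tilde T,\tilde\rho,\tilde p_r)=\delta^{-4}(T,\rho,p_r).
\end{equation}
The complete system is
\begin{align}
P''+\Big(\frac{2\ell+2}\xi+\frac{h'}h\Big)P'&=\Big(\mathcal V-\frac{(\ell+1)h'}{h\xi}\Big)P-\frac2hQ,\label{Peq}\\
Q''+\Big(\frac{2\ell+2}\xi+\frac{h'}h\Big)Q'&=\Big(\mathcal V-\frac{\ell h'}{h\xi}\Big)Q-\frac{\nu'}{h\xi}P,\label{Qeq}\\
\xi\eta'+3\eta&=4\pi\tilde\rho,\qquad \nu'=\frac{2\xi\alpha^2(\eta+4\pi\tilde p_r)}N,\label{geq}
\end{align}
where
\begin{equation}
N=1-2\delta^2\xi^2\eta,\qquad
\mathcal V=\frac{\nu-\lambda+2\delta^2L\alpha^2\eta}{h^2},\qquad
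\frac{h'}{h\xi}=\delta^2\,\frac{2\eta-4\pi(\tilde\rho-\tilde p_r)}N .
\end{equation}
For magnetic fields one sets $Q=0$ and omits~\eqref{Qeq}.

The central data are $\lambda$ and $c=(P(0),Q(0))$, or $c=P(0)$ in the magnetic case, with $\nu(0)=0$. For a fixed physical solution, $\lambda$ and each component of $c$ are proportional to negative powers of $\delta$. When no scale is mentioned we take $\delta=1$.

\emph{Local existence.} Put $s=\xi^2$, $P_1=P'/\xi$ and $Q_1=Q'/\xi$. By~\eqref{Tel}, \eqref{Tmag} and~\eqref{recover2}, $\tilde\rho$ and $\tilde p_r$ equal $s^{\ell-1}$ times analytic functions of $(\delta^2,\lambda,s,P,Q,\nu,s\eta,sP_1,sQ_1)$. The system therefore has the form
\begin{equation}
(P,Q,\nu)'=\xi\mathcal G_0,\qquad \xi\eta'+3\eta=\mathcal G_1,\qquad \xi(P_1,Q_1)'+(2\ell+3)(P_1,Q_1)=\mathcal G_2,
\end{equation}
with analytic $\mathcal G_i$. The unknowns $\eta,P_1,Q_1$ enter $\mathcal G_1$ only with a factor $s$, and $P_1,Q_1$ enter $\mathcal G_2$ only with a factor $s$.

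Integrate the three groups in this order, inserting each result in the following ones. The first integration gains a factor $s$, and the others are the bounded operators $g\mapsto\int_0^1\tau^{k-1}g(\tau\xi)\,d\tau$ with $k=3$ and $k=2\ell+3$. For small $s_0$ the resulting map sends a large ball of bounded holomorphic functions on $|s|<s_0$ to itself, with Lipschitz constant $O(s_0)$. This gives a solution analytic in $s$ and in $(\delta^2,\lambda,c)$, including at $\delta=0$. The same estimate gives uniqueness among bounded continuous solutions.

For $\xi>0$ the scaled forms of~\eqref{yv} and~\eqref{ueq} are linear first-order systems in $(\tilde y,\tilde v)$ that contain no derivatives of the metric. Hence \emph{the solution continues as long as $\nu$ is bounded and $N$ is bounded away from zero.}

\emph{Regularity.} Let $\mathcal Y=r^\ell Y$, a polynomial in the Cartesian coordinates $\mathbf x$. By~\eqref{recover2}, $\hat b=b/r^\ell$ and $\hat Z=Z/r^{\ell+1}$ are analytic in $r^2$. Using $w=b_x+Z$, the fields~\eqref{el} and~\eqref{mag} are, respectively,
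\begin{equation}
X_m=e^{-i\omega t}\Big[Q\mathcal Y\,dt+i\,d(\hat b\mathcal Y)+\frac{i\hat Z\mathcal Y}h\,\mathbf x\cdot d\mathbf x\Big],\qquad
X_m=e^{-i\omega t}P\,(\mathbf x\times\nabla\mathcal Y)\cdot d\mathbf x .
\end{equation}
These are smooth at the origin. So is the metric, since $\alpha$ and $(1-N)/r^2$ are analytic in $r^2$. Conversely, for any smooth solution $FY$, $\Pi Y/r$ and $uY/r$ are smooth functions of $\mathbf x$. Then $P$ and $Q$ are smooth and even, and the solution is one of those just constructed.

This includes $\ell=1$. The nonzero central value of the radial profile observed in~\cite{LA} is not a singularity. It comes from the constant covector $d(rY^{1m})$, whose radial component is $Y^{1m}$.

We also need to know that the redshift controls the central amplitude.

\begin{lemma}\label{data}
If a regular solution exists on $0\leq r\leq1$ with $\sigma(1)\leq K$ and $\omega\leq K$, then $|c|\leq C(\ell,K)$.
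\end{lemma}

\begin{proof}
All constants depend only on $\ell$ and $K$. In the electric case let $G=\Pi D+\Gamma b$. Using~\eqref{aux}, $F=D-\omega b$ and $LZ=\omega\Pi-\Gamma$, we find
\begin{equation}
G_x=\Big(1+\frac{r^2}L\Big)\Big(LD^2+\frac{\Gamma^2}{r^2}\Big)+\Big(\alpha^2-\frac{\omega^2r^2}L\Big)U .
\end{equation}
In the magnetic case let $G=Luu_x$, so that $G_x=Lu_x^2+(V-\omega^2)U$.

For $r\leq r_1=1/K$ we have $\omega^2r^2\leq L/2$. In both cases $G_x$ is then bounded above and below by constant multiples of $\mathcal E$, so $G$ is comparable to $M$. The inequality of arithmetic and geometric means gives $G_x\geq\sqrt{2L}\,\alpha|G|/r$. Since $h\leq\alpha$, it follows that $G'\geq2G/r$, so $G/r^2$ increases. Together with $M(r_1)<r_1/2$ this yields $M\leq Cr^2$ on $[0,r_1]$. By~\eqref{mono}, $\ln\sigma\leq2K^2\int_0^rM'(t)\,dt/t\leq Cr$. Hence $\alpha$ and $h$ equal $1+O(r)$, with uniform constants.

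Now let
\[
z=\Big(\frac D{r^\ell},\frac\Pi{r^{\ell+1}},\frac b{r^\ell},\frac\Gamma{r^{\ell+1}}\Big)\quad\text{or}\quad z=\Big(\frac{u_x}{Lr^\ell},\frac u{r^{\ell+1}}\Big).
\]
Then $rz'=(A+O(r))z$, where $A$ consists of diagonal blocks $\left(\begin{smallmatrix}-\ell&1\\L&-\ell-1\end{smallmatrix}\right)$. Each block has eigenvalues $0$ and $-(2\ell+1)$, so $(r/t)^A$ is bounded for $t\leq r$. Moreover $Az(0)=0$. Variation of constants gives $|z(r)-z(0)|\leq C\int_0^r|z|\,dt$, and therefore $|z|\geq|z(0)|/2$ on a fixed interval $[0,r_2]$. Since $\mathcal E\geq r^{2\ell}|z|^2$ and $M(r_2)<r_2/2$, the vector $z(0)$ is bounded, and so is $c$.
\end{proof}

\section{Global results}
\label{sec:global}

We first solve the equations in a spherical cavity, where a branch bifurcates from flat space and reaches every redshift. We then remove the cavity at fixed redshift.

\subsection{Maximum principles and compactness}

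With $\tilde V=\nu-\lambda+\alpha^2L/\xi^2$, a \emph{supersolution} of the scaled system~\eqref{coop} is a pair satisfying
\begin{equation}\label{super}
-\partial^2\Pi+\tilde V\Pi\geq2\xi h\tilde f,\qquad
-\xi^{-2}\partial(\xi^2\partial\tilde f)+\tilde V\tilde f\geq\xi^{-2}h\nu'\,\Pi .
\end{equation}

\begin{lemma}\label{max}
Fix a regular metric with $\delta\geq0$ and $\nu'>0$ for $\xi>0$.

(i) If a supersolution has smooth even $P,Q\geq0$ on $[0,\Xi)$, then either both are positive there or both vanish identically.

(ii) Suppose that $K^{-1}\leq h\leq K$ on $[0,\infty)$, and that $\nu-\lambda\geq\kappa^2>0$ and $\nu'\leq C/\xi^2$ for $\xi\geq\xi_1$. There is $\xi_2$, depending only on these constants, such that any supersolution which is nonnegative at $\xi_2$ and tends to zero at infinity is nonnegative on $[\xi_2,\infty)$. The same holds for the single inequality $-\partial^2\Pi+\tilde V\Pi\geq0$.
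\end{lemma}

\begin{proof}
(i) By the form of~\eqref{Peq} and~\eqref{Qeq}, each of $P,Q$ is a nonnegative radial supersolution of an elliptic equation in $\mathbb R^{2\ell+3}$ with locally bounded coefficients. By the strong maximum principle~\cite{PW}, each is positive or identically zero. If one vanishes identically, its inequality in~\eqref{super} forces the other to vanish.

(ii) Let $\tilde x=\int_0^\xi d\xi/h$, which is comparable to $\xi$. The pair $(\tilde x^3,1)$ is a strict supersolution for $\xi\geq\xi_2$ if $\xi_2$ is large, because
\[
-6\tilde x+\kappa^2\tilde x^3>2\xi h,\qquad \kappa^2>h\nu'\tilde x^3/\xi^2=O(1/\xi).
\]
Let $t\geq0$ be the least number with $(\Pi+t\tilde x^3,\tilde f+t)\geq0$ on $[\xi_2,\infty)$. If $t>0$, one component has an interior zero minimum. There the left side of its strict inequality is nonpositive and the right side is nonnegative, a contradiction. The scalar case is the same.
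\end{proof}

A \emph{bound solution} on $[0,R]$, $1\leq R<\infty$, is a nontrivial regular solution with $J(R)=0$. For $R=\infty$ we mean a star. Integrating~\eqref{flux} shows that every bound solution has $\omega>1$. The key condition for compactness is
\begin{equation}\label{star}
\omega^2-\alpha(r)^2\leq\frac{C_*}{r^2},\qquad 0<r\leq R .
\end{equation}

Condition~\eqref{star} holds, with $C_*=C_*(\ell,n,K)$, if $\sigma(R)\leq K$ and either $\Pi,f>0$ or $u$ has $n$ zeros in $(0,R)$. Indeed, the interval $(r/2,r)$ has $x$-length at least $r/2K$, and on it $V\leq\alpha(r)^2+4K^2L/r^2$. If $\omega^2-V$ exceeded $[2K(n+2)\pi/r]^2$ throughout this interval, Sturm comparison would give more than $n$ zeros of $u$. It would also rule out a positive $\Pi$ with $\Pi_{xx}+(\omega^2-V)\Pi\leq0$.

\begin{lemma}\label{compact}
Consider bound solutions of fixed $\ell$ and parity on $[0,R_k]$, with $R_k\to\infty$ and $\sigma_k(R_k)\to K<\infty$, that satisfy~\eqref{star} with a common constant. Assume that $K>1$ or that all $R_k=\infty$. Choose the scales $\delta_k$ so that $\max(\lambda_k,|c_k|)=1$.

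Then, along a subsequence, $(\delta_k,\lambda_k,c_k)\to(\delta,\lambda,c)$ with $c\neq0$. The limit solution is global, its matter fields decay exponentially, and
\begin{equation}
\tilde M_k(\delta_kR_k)\to\tilde M(\infty),\qquad \nu_k(\delta_kR_k)\to\nu(\infty)>\lambda,\qquad K^2=1+\delta^2\nu(\infty).
\end{equation}
In particular, the limit is an $\ell$-Proca star if $K>1$, and $\delta=0$ if $K=1$.
\end{lemma}

\begin{proof}
Condition~\eqref{star} at $r=1$ bounds $\omega_k$, and Lemma~\ref{data} bounds the unscaled data. So $\delta_k$ is bounded. Pass to a subsequence along which the parameters converge and $\Xi_k=\delta_kR_k\to\Xi\in[0,\infty]$. Let $[0,\xi_{\max})$ be the maximal interval of the limit solution. The solutions converge smoothly on its compact subsets, and the limit has $N\geq K^{-2}$ below $\min(\xi_{\max},\Xi)$.

\emph{Case A: $\nu(\xi_1)>\lambda$ for some $\xi_1<\min(\xi_{\max},\Xi)$.} By monotonicity, $\nu_k-\lambda_k\geq\kappa^2>0$ on $[\xi_1,\Xi_k]$ for large $k$. There~\eqref{flux} gives
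\begin{equation}
\partial\tilde J_k\geq\kappa^2\tilde U_k+\tilde T_k\geq2\kappa|\tilde J_k| .
\end{equation}
Since $\tilde J_k(\Xi_k)=0$, the flux is negative on $[\xi_1,\Xi_k)$. Its modulus decays exponentially from the bounded value $|\tilde J_k(\xi_1)|$. Using~\eqref{flux}, \eqref{einstein} and~\eqref{metric}, we obtain for $\xi\geq\xi_1$, uniformly in $k$,
\begin{equation}\label{tail}
\int_\xi^{\Xi_k}(\tilde U_k+\tilde T_k)\,d\xi+\tilde M_k(\Xi_k)-\tilde M_k(\xi)\leq Ce^{-\gamma\xi},\qquad 0\leq\nu_k'\leq\frac C{\xi^2},
\end{equation}
with $\gamma>0$.

\emph{Case B: $\nu\leq\lambda$ below $\min(\xi_{\max},\Xi)$.} The continuation criterion shows that $\xi_{\max}>\Xi$ or that both are infinite. Suppose that $\Xi=\infty$. Then~\eqref{star} gives $\lambda-\nu(\xi)\leq C_*/\xi^2$ for all $\xi$. If $c=0$, then $\nu=0$ and $\lambda=1$, which contradicts this. If $c\neq0$, then $\nu'\geq2\tilde q(1)/\xi^2>0$ for $\xi\geq1$. Hence $\lambda-\nu(\xi)\geq2\tilde q(1)/\xi$, again a contradiction. So Case B requires $\Xi<\infty$.

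If $\Xi<\infty$, in either case, then the $R_k$ are finite and $\delta_k\to0$, while $\nu_k$ and $\tilde M_k/\xi$ stay bounded at $\Xi_k$. Consequently
\begin{equation}\label{sigmak}
\sigma_k(R_k)^2=\frac{1+\delta_k^2\nu_k(\Xi_k)}{1-2\delta_k^2\tilde M_k(\Xi_k)/\Xi_k}
\end{equation}
tends to $1$, contrary to the hypothesis.

We are therefore in Case A with $\Xi=\infty$, and $c\neq0$ because $\nu(\xi_1)>\lambda\geq0$. By~\eqref{tail}, $\nu$ is bounded, so the limit is global. The stated limits follow from~\eqref{tail} and~\eqref{sigmak}. Finally, $(\tilde y,\tilde v)$ solves a linear system with bounded coefficients on $\xi\geq1$, so the integral decay in~\eqref{tail} implies pointwise exponential decay.
\end{proof}

\subsection{Existence of the ground states}

We now prove Theorem~\ref{thm1}. Fix $R\geq1$ and impose the cavity conditions
\begin{equation}\label{bc}
\Pi(R)=f'(R)=0\quad\text{(electric)},\qquad u(R)=0\quad\text{(magnetic)}.
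\end{equation}
By~\eqref{recover}, the electric conditions give $w(R)=Z(R)=0$. Thus $J(R)=0$ for both parities. Let $\mathcal O$ be the open set of data $(c,\lambda)$, $\lambda>-1$, whose solutions reach $r=R$. Then~\eqref{bc} is an equation $\Phi(c,\lambda)=0$, where $\Phi:\mathcal O\to\mathbb R^d$ is analytic, $d=2$ or $1$, and $\Phi(0,\lambda)=0$.

We use the finite-dimensional form of Rabinowitz's global bifurcation theorem~\cite{Rabinowitz,Kielhofer}. Let $\mathcal S$ be the closure in $\mathcal O$ of the set of zeros with $c\neq0$, and suppose that $\det D_c\Phi(0,\lambda)$ changes sign at an isolated zero $\lambda_*$. Then $(0,\lambda_*)\in\mathcal S$, and its component in $\mathcal S$ is either noncompact or contains another point $(0,\lambda)$.

The linearization at $c=0$ is the Proca equation in flat space. Let $g(r,\lambda)$ be the regular solution of $g''+(2\ell+2)g'/r+\lambda g=0$ with $g(0)=1$. For $\lambda>0$, $r^\ell g$ is a multiple of the spherical Bessel function $j_\ell(\sqrt\lambda\,r)$. In the magnetic case the determinant is proportional to $g(R)$, and we take for $\lambda_*$ its $(n+1)$-th zero. In the electric case
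\begin{equation}
Q=c_2g,\qquad P=c_1g+2c_2\,\partial_\lambda g,\qquad \det D_c\Phi\propto g(R)\,(r^\ell g)'(R).
\end{equation}
Here we take the smallest zero $\lambda_*$. It is simple, and $\sqrt{\lambda_*}R$ is the first maximum point of $j_\ell$.

Call an electric cavity solution \emph{admissible} if $P>0$ on $[0,R)$, $P'(R)<0$ and $Q>0$ on $[0,R]$. Call a magnetic one admissible if $c>0$ and $u$ has exactly $n$ zeros in $(0,R)$. The kernel at $\lambda_*$ is spanned by an admissible profile. In the electric case this holds because $Q=g>0$ and $P$ solves a Dirichlet problem with positive source below the first Dirichlet eigenvalue.

Let $\mathcal A$ consist of $(0,\lambda_*)$ and the solutions that are admissible up to an overall sign. We claim that $\mathcal A$ is open and closed in $\mathcal S$.

It is open because admissibility is a $C^1$-open condition among profiles satisfying~\eqref{bc}. Near $(0,\lambda_*)$ we apply this to the profiles divided by $|c|$, which approach the kernel.

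To see that it is closed, consider first a limit with $c\neq0$. A magnetic limit is admissible because the zeros of $u$ are simple. An electric limit is admissible by Lemma~\ref{max}(i) and Hopf's boundary lemma, which gives $P'(R)<0$ and excludes $f(R)=f'(R)=0$. Next consider a limit $(0,\lambda)$, where the determinant must vanish. In the magnetic case the number of nodes gives $\lambda=\lambda_*$. In the electric case, integration by parts with $f'(R)=0$ shows that every admissible solution satisfies
\begin{equation}
\int_{r\leq R}r^2\big[\chi_x^2+(V-\omega^2)\chi^2\big]dx
=\int_{r\leq R}\Big[r^2f^2\big((\chi/f)_x\big)^2+(\alpha^2)_x\frac{\Pi\chi^2}f\Big]dx\geq0
\end{equation}
for $\chi=j_\ell(\sqrt{\lambda_*}\,r)$. In the flat limit this reads $\lambda\leq\lambda_*$. So again $\lambda=\lambda_*$, and the claim is proved.

The component $\mathcal C_R$ of $(0,\lambda_*)$ is therefore contained in $\mathcal A$, and it is noncompact. On the other hand, each set $\mathcal C_R\cap\{\sigma(R)\leq K\}$ is compact. Indeed, on this set $\lambda\geq0$, the data are bounded by~\eqref{star} and Lemma~\ref{data}, and their limits belong to $\mathcal O$ by~\eqref{metric} and the continuation criterion. Hence $\sigma(R)$ takes every value in $[1,\infty)$ on $\mathcal C_R$. Replacing each component of $c$ by its absolute value preserves connectedness, so we may assume that the nontrivial solutions in $\mathcal C_R$ are admissible.

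\emph{Removing the cavity.} Given $\alpha_0$, choose admissible solutions with $R_k\to\infty$ and $\sigma_k(R_k)=1/\alpha_0$. By Lemma~\ref{compact}, a subsequence converges to an $\ell$-Proca star with central lapse $\alpha_0$. An electric limit has $P,Q\geq0$ and $c\neq0$, so it is nodeless by Lemma~\ref{max}(i). In the magnetic case $J=Luu_x$ is negative at interior points with $\xi\geq\xi_1$, both along the sequence and in the limit. All nodes thus lie in $(0,\xi_1)$. They are simple and $P(0)\neq0$, so the limit has exactly $n$ of them. This proves (b) and the existence statement in (a).

\emph{The lowest mode.} On a nodeless electric star, let $(\check P,\check Q)$ be an electric mode of frequency $\check\omega\leq\omega$. The profile $(P,Q)$ of the star is a positive supersolution at frequency $\check\omega$. Take $\xi_2$ from Lemma~\ref{max}(ii), and let $t$ be the least number such that $tP\geq|\check P|$ and $tQ\geq|\check Q|$ on $[0,\xi_2]$.

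After changing the sign of the mode if necessary, $(tP-\check P,\,tQ-\check Q)$ is a supersolution which is nonnegative on $[0,\xi_2]$ and has a zero there in one component. By Lemma~\ref{max}(ii) it is nonnegative everywhere, and by Lemma~\ref{max}(i) it vanishes identically. So the mode is a multiple of the profile of the star. For a magnetic mode $\check u$ with $\check\omega\leq\omega$, the scalar version of this argument gives $t\Pi=\pm\check u$. This contradicts the first equation in~\eqref{coop}, since $f>0$. The proof of (a) is complete.

\subsection{Families of solutions and their masses}

Let $1<K_1<K_2$. The compact set $\mathcal C_R\cap\{K_1\leq\sigma(R)\leq K_2\}$ contains a compact connected subset meeting both end levels. Otherwise, by Whyburn's lemma~\cite{Whyburn}, it would split into two disjoint compact sets containing one level each, and $\mathcal C_R$ would be disconnected.

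These subsets are bounded uniformly in $R$. Along a sequence $R_k\to\infty$ they converge in the Hausdorff metric to a compact connected set. By Lemma~\ref{compact} and the argument above, its points are stars of the required class, and $\alpha(\infty)$ takes exactly the values in $[K_1,K_2]$. The same lemma with $R_k=\infty$ shows that $\alpha(\infty)$, and hence $\hat\omega$, is continuous on this set. The inequalities in Theorem~\ref{thm1}(c) follow from $1<\omega<\alpha(\infty)$ and~\eqref{metric}. This completes the proof of Theorem~\ref{thm1}.

\emph{The Newtonian limit.} To prove Theorem~\ref{thm2}, consider stars with $\alpha_0\to1$ that satisfy~\eqref{star} uniformly. By Lemma~\ref{compact}, a subsequence converges to a nontrivial decaying solution with $\delta=0$. For it $\alpha=h=\omega=1$ and $\tilde p_r=0$, and~\eqref{yv} gives
\[
\tilde y''=\big[\nu-\lambda+(B^2-B)/\xi^2\big]\tilde y .
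\]
The matrix $B$ now has eigenvalues $\ell$ and $-(\ell+1)$, with eigenvectors $(\sqrt\ell,\sqrt{\ell+1})$ and $(\sqrt{\ell+1},-\sqrt\ell)$. Denote the orthonormal components of $\tilde y$ along them by $y_{\ell-1}$ and $y_{\ell+1}$. In the magnetic case write $y_\ell=\tilde y$. Then
\begin{equation}\label{SP}
-y_j''+\Big(\frac{j(j+1)}{\xi^2}+\nu-\lambda\Big)y_j=0,\qquad \nu'=\frac{2\tilde M}{\xi^2},\qquad \tilde M'=|\tilde y|^2 .
\end{equation}
This is the Schr\"odinger--Poisson system with orbital angular momentum $j$. The three values $j=\ell-1,\ell,\ell+1$ are familiar from Proca modes around black holes~\cite{RD}. By Lemma~\ref{compact},
\begin{equation}
\mathcal M\to\mathcal N/\kappa,\qquad \mathcal N=\int_0^\infty|\tilde y|^2d\xi,\qquad \kappa^2=\nu(\infty)-\lambda>0 .
\end{equation}

We need some facts about~\eqref{SP}. The arguments are standard~\cite{Lieb,CSV,NS}, and we include them for completeness. Define
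\begin{equation}
\mathcal K=\sum_j\int_0^\infty\Big(y_j'^2+\frac{j(j+1)}{\xi^2}y_j^2\Big)d\xi,\qquad
\mathcal D=\iint\frac{|\tilde y(\xi)|^2|\tilde y(\zeta)|^2}{\max(\xi,\zeta)}\,d\xi\,d\zeta .
\end{equation}
Multiplying~\eqref{SP} by $y_j$ and by $\xi y_j'$ gives $\mathcal K-2\mathcal D+\kappa^2\mathcal N=0$ and $2\mathcal K=\mathcal D$. Hence $\mathcal N^2/\kappa^2=4\mathcal K\mathcal N^3/3\mathcal D^2$. For a single component of orbital number $j$, set
\begin{equation}\label{Cj}
C_j^2=\inf_{0\neq y_j\in H^1_0(0,\infty)}\frac{4\mathcal K\mathcal N^3}{3\mathcal D^2}.
\end{equation}

The infimum is attained. To see this, normalize a minimizing sequence by $\mathcal K=\mathcal N=1$. The radial functions $y_j/\xi$ are then bounded in $H^1(\mathbb R^3)$ and so precompact in $L^{12/5}(\mathbb R^3)$~\cite{Strauss}, where $\mathcal D$ is continuous by the Hardy--Littlewood--Sobolev inequality. The modulus of a minimizer is a minimizer and solves~\eqref{SP} after rescaling, so it is positive. Using the minimizer for $j+1$ as a trial function for $j$ gives $0<C_j<C_{j+1}$.

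The positive decaying one-component solution is unique up to scaling. Indeed, $\lambda>0$ for such a solution, so we may scale to $\lambda=1$. Suppose that $y$ and $\bar y$ are two solutions and that $\bar y$ has the larger central coefficient. As long as $\bar y>y$ we have $\bar\nu>\nu$, and the Wronskian $y\bar y'-\bar yy'$ increases from zero. This keeps $\bar y/y$ increasing. The Wronskian therefore increases forever, which contradicts decay.

Finally, for a two-component solution use $|\tilde y|$ as a trial function with $j=\ell-1$. This lowers $\mathcal K$ by at least $(4\ell+2)\int y_{\ell+1}^2\xi^{-2}d\xi$. So every electric limit satisfies
\begin{equation}\label{least}
\mathcal N/\kappa\geq C_{\ell-1},
\end{equation}
with equality only if $y_{\ell+1}=0$ and $\pm y_{\ell-1}$ is the positive solution. Every magnetic limit satisfies $\mathcal N/\kappa\geq C_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
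(a) Stars without nodes satisfy~\eqref{star}. An electric limit has $P,Q>0$ by Lemma~\ref{max}(i). Then $\Pi$ is a positive supersolution of the operator $-d^2/d\xi^2+L/\xi^2+\nu-\lambda$, so the quadratic form of this operator is nonnegative. By~\eqref{SP}, its value on $y_{\ell+1}$ is $-2(\ell+1)\int y_{\ell+1}^2\xi^{-2}d\xi$. Hence $y_{\ell+1}=0$, and $y_{\ell-1}\propto\Pi/\xi$ is the positive solution. Every subsequential limit thus gives $\mathcal M\to C_{\ell-1}$. For magnetic stars with $n=0$ the limit is the positive solution with $j=\ell$.

(b) If the claim fails, there is a sequence of such stars with $\alpha_0\to1$ and $\limsup\mathcal M\leq C_{\ell-1}$. Put $\Delta^2=\alpha(\infty)^2-\omega^2$. Integrating the last bound in~\eqref{metric} from $r$ to infinity gives
\[
\omega^2-\alpha(r)^2\leq\frac{CM_{\rm ADM}}r-\Delta^2\leq\frac{C^2M_{\rm ADM}^2}{4\Delta^2r^2}\leq\frac{C^2\mathcal M^2}{4r^2}.
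\]
So~\eqref{star} holds uniformly, and a subsequence has a Newtonian limit with $\mathcal N/\kappa\leq C_{\ell-1}$.

This limit cannot be magnetic, since $C_\ell>C_{\ell-1}$. By the equality case of~\eqref{least} it agrees, up to sign and scaling, with the limit found in (a). We may thus assume that it has $P,Q>0$. The hypotheses of Lemma~\ref{max}(ii) hold uniformly in $k$ by Case A of Lemma~\ref{compact}. For large $k$ we have $P_k,Q_k>0$ on $[0,\xi_2]$, and Lemma~\ref{max} extends this to all $\xi$. Then $F_k$ has no zero in $r>0$, a contradiction.

(c) By Lemma~\ref{compact}, the nodeless electric stars with $\alpha_0=\alpha_1$ form a compact set, so on them $\hat\omega\leq\omega_1<1$. On the connected family of Theorem~\ref{thm1}(c) with $I=[\alpha_1,\alpha_2]$, the frequency exceeds $\alpha_2$ at the other end. It therefore takes every value in $(\omega_1,\alpha_2)$, and $\alpha_2<1$ is arbitrary.
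\end{proof}

\section{Discussion and Conclusions}
\label{sec:end}

We have proved that smooth $\ell$-Proca stars exist for every $\ell\geq1$ and every central redshift. They comprise a nodeless electric family and a magnetic family for each number of nodes. At any redshift, the nodeless electric fields occupy the lowest mode of angular momentum $\ell$. In the weak-field regime these stars also have the least mass for their frequency, and they tend to Newtonian boson stars of orbital angular momentum $\ell-1$.

The solutions of~\cite{LA} have a node in $F$, so they belong to a different family. Away from the center their radial and angular profiles have opposite signs, as in the eigenvector of $B$ with $j=\ell+1$. This suggests that they are the relativistic continuation of that Newtonian state. We have not proved the existence of this excited electric family. We also make no claim about uniqueness at a given $\alpha_0$, or about the ordering of masses in strong fields.

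Stability remains open. The instability found in~\cite{LSFA} concerns the family with a node. The nodeless stars with $\ell=1$ and $\ell=2$ have Newtonian limits with $j=0$ and $j=1$, the two values for which scalar Newtonian stars were found numerically to be linearly stable~\cite{NRS}. The $\ell=1$ star, whose limit has the density of the absolute Newtonian ground state~\cite{Lieb}, is the natural first candidate for a stable spherical multi-field Proca star.

\end{document}
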